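# Definable envelopes of type-definable semigroups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Halevi proved that, in a stable theory, type-definable semigroups are strongly π-regular and the semigroup of types on a definable group is an inverse limit of definable semigroups. We extend the first theorem to all NSOP$_n$ theories. We show that the second holds for a type-definable semigroup $S$ exactly when $S$ is an intersection of definable semigroups, and we give a criterion for this property. In stable and supersimple theories, all commutative and all completely regular type-definable semigroups have it. It holds throughout a variety of semigroups if and only if the variety omits the five-element Brandt semigroup.

## 1. Introduction

Call a type-definable semigroup *enveloped* if it is an intersection of definable semigroups.

### Previous results

Type-definable groups are intersections of definable groups in stable theories (Hrushovski [3]) and in supersimple theories (Wagner [11, Theorem 4.4]). Hrushovski [4] also treats connected groupoids. Milliet [5] proved that ∅-type-definable semigroups in small theories are enveloped.

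Building on Newelski [6], Halevi [2] proved the following for stable theories.

- Every type-definable semigroup is *strongly π-regular*: each element has a power lying in a subgroup.
- For a definable group $G$, the semigroup of types $S_G(M)$ is an inverse limit of definable semigroups.
- Three special classes of type-definable semigroups are enveloped: negatively ordered semigroups, surjective Clifford monoids, and inverse monoids with a definable unit group in which every element is a unit times an idempotent.

He left the case of general Clifford monoids open. Using [5] and [7], he also gave a non-enveloped semigroup in a superstable theory. I know of no later improvement of these results.

### New results

Let $S$ be a type-definable semigroup and $E$ its set of idempotents. For $e,f\in E$, write $e\sim f$ if $e=xy$ and $f=yx$ for some $x,y\in S$. This is Green's relation $\mathcal D$ on $E$. Call an equivalence relation *approximable* if it is the intersection of a small family of relatively definable equivalence relations.

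An element $x$ is *regular* if $x\in xSx$. The semigroup is *regular* if all its elements are, and *completely regular* if it is a union of groups.

**Theorem 1.** Let $T$ be stable or supersimple, and let $S$ be type-definable over $A$. Then $S$ is enveloped in each of the following cases:

- (a) $\sim$ is relatively definable on $E$;
- (b) $S$ is regular and $\sim$ is approximable;
- (c) the idempotents of $S$ realize only countably many types over $A$.

Conversely, if $S$ is enveloped then $\sim$ is approximable. Thus (b) characterizes the enveloped regular semigroups.

Case (a) contains Halevi's three classes, in which $\sim$ is equality or conjugacy under a definable group. For stable and supersimple theories, case (c) is a common generalization of the group theorem and Milliet's theorem.

Let $B_2$ be the Brandt semigroup, consisting of the four $2\times2$ matrix units and $0$.

**Theorem 2.** In a stable or supersimple theory, a type-definable semigroup is enveloped if it is completely regular, or if it lies in a variety not containing $B_2$. In particular, type-definable commutative (respectively Clifford) semigroups are intersections of definable commutative (respectively Clifford) semigroups. Conversely, every variety containing $B_2$ contains a non-enveloped semigroup type-definable in a superstable theory.

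For stable $T$, let $\widehat S$ be the semigroup of global types concentrated on $S$, where $p*q$ is the type of a product of independent realizations. It is pro-definable through the canonical parameters of the definitions of types. Its points in a model $M\supseteq A$ are the types over $M$ concentrated on $S$.

**Theorem 3.** Let $T$ be stable. Then $\widehat S$ is pro-definably isomorphic to an inverse limit of definable semigroups if and only if $S$ is enveloped.

Halevi's inverse limit theorem therefore extends from definable groups to all the enveloped semigroups of Theorems 1 and 2.

The last two theorems hold whenever $T$ is NSOP$_n$ for some $n\ge3$. This includes all simple theories [8].

**Theorem 4.** If $T$ is NSOP$_n$, there is $d$ such that $a^d$ lies in a subgroup of $S$ for every $a\in S$.

The *Karoubi category* $\mathcal K$ of $S$ has object set $E$. Its arrows are the triples $(e,x,f)$ with $e,f\in E$ and $x\in eSf$, composed by $(e,x,f)(f,y,g)=(e,xy,g)$. Theorems 1 and 2 rest on the following criterion, which says that any obstruction to envelopes already occurs arbitrarily close to the isomorphisms of $\mathcal K$.

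**Theorem 5.** If $T$ is NSOP$_n$, then $S$ is enveloped if and only if some relatively definable subcategory of $\mathcal K$ containing all isomorphisms is enveloped.

## 2. Conventions and two lemmas on categories

We work in a monster model of $T=T^{eq}$. Type-definable sets consist of finite tuples, and "definable" allows parameters. We name the parameters of the semigroup or category under discussion, and write $a\equiv b$ for equality of types over them.

A *neighbourhood* of a type-definable set is a definable superset. Most appeals to compactness use this fact: a formula that holds on a small downward directed intersection of definable sets holds on one of them.

Extend the multiplication of $S$ to a ∅-definable operation on its whole sort. Adjoin a new identity $1$ to that sort, and put $S^1=S\cup\{1\}$. Unbracketed products are evaluated from left to right. For each $t$, products of at most $t$ elements of a sufficiently small neighbourhood do not depend on the bracketing.

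An *envelope* of $S$ is a neighbourhood that is a semigroup. Thus $S$ is enveloped if and only if every neighbourhood contains an envelope. This does not depend on the chosen extension of multiplication, since two extensions agree on a neighbourhood.

We identify a category with its set of arrows, and its objects with the identity arrows. An arrow $\alpha$ has a left end $\ell(\alpha)$ and a right end $r(\alpha)$, and $\alpha\beta$ is defined when $r(\alpha)=\ell(\beta)$. For sets of arrows, $XY$ is the set of defined products. For a type-definable category we extend $\ell$, $r$ and composition definably, and define envelopes as above. Monoids are one-object categories, and $S$ is enveloped if and only if $S^1$ is.

The first lemma is a form of the classical stabilizer argument.

**Lemma 2.1.** For a ∅-type-definable category $\mathcal C$, the following are equivalent.

1. $\mathcal C$ is enveloped.
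2. For each neighbourhood $U$ and object $o$, there is a definable $Y$ with $o\in Y\subseteq U$ and $\mathcal CY\subseteq Y$.
3. Every neighbourhood contains a ∅-definable envelope.

*Proof.* Only (2)⇒(3) needs proof. We may assume that $U$ is ∅-definable and that the category axioms hold for its elements.

Given $o$, write the set in (2) as $Y_b$, with parameter $b$. By compactness, $VY_b\subseteq Y_b$ for some ∅-definable neighbourhood $V$ of $\mathcal C$. The union of all $Y_{b'}$ satisfying $VY_{b'}\subseteq Y_{b'}\subseteq U$ is ∅-definable and is still as in (2).

Finitely many such unions cover the objects. Their union $Y$ satisfies $\mathcal C\subseteq\mathcal CY\subseteq Y\subseteq U$. The set $H=\{h\in Y:hY\subseteq Y\}$ contains $\mathcal C$ and is closed under composition. Hence $\{h\in H:\ell(h),r(h)\in H\}$ is an envelope. ∎

For connected groupoids, part (b) of the next lemma is essentially in [4].

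**Lemma 2.2.**

- (a) In an enveloped category, isomorphism of objects is approximable.
- (b) A type-definable groupoid $\mathcal G$ is enveloped if its vertex groups are enveloped and isomorphism is approximable.

*Proof.* (a) Isomorphism in an envelope is a definable equivalence relation. By compactness, objects that are isomorphic in every ∅-definable envelope are isomorphic.

(b) We verify Lemma 2.1(2). Fix an object $o$ and a neighbourhood $U$ on which the category axioms hold. Let $X=\{g\in\mathcal G:r(g)=o\}$. Choose an envelope $H\subseteq U$ of the vertex group at $o$, all of whose elements have both ends $o$, such that $XH\subseteq U$.

For $g\in\mathcal G$ and $w,w'\in X$ we have
$$r(g)=\ell(w)\ \text{ and }\ \ell(g)=\ell(w')\quad\Longrightarrow\quad gw\in w'H.$$
By compactness this holds for $w,w'$ in a neighbourhood $W\subseteq U$ of $X$. We may assume that $r(W)=\{o\}$ and $WH\subseteq U$.

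The definable set $\ell(W)$ contains the isomorphism class of $o$. By approximability, it contains the class $O$ of $o$ under some relatively definable equivalence relation coarser than isomorphism. Let $O'$ be a definable set whose trace on the objects is $O$, and put
$$Y=\{wh:w\in W,\ \ell(w)\in O',\ h\in H\}.$$
Then $o\in Y\subseteq U$. Suppose $g\in\mathcal G$ and $g(wh)$ is defined, with $w,h$ as displayed. Then $r(g)\in O$, so $\ell(g)\in O$. Hence $\ell(g)=\ell(w')$ for some $w'\in W$, and $g(wh)\in w'H\subseteq Y$. ∎

## 3. Regular elements and the proof of Theorem 4

A theory has SOP$_n$ if some formula $\theta(x,y)$ has no directed cycle of length $n$, although $\theta(a_i,a_j)$ holds for all $i<j$ in some infinite sequence. This is unaffected by adding parameters or imaginaries. In Sections 3–6, $T$ is NSOP$_n$.

**Lemma 3.1.** Let $\le$ be a ∅-type-definable preorder. If $a\le b$ and $a\equiv b$, then $b\le a$.

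*Proof.* Otherwise $b\le u\le a$ is inconsistent. So there is a formula $\psi(u,v)$ over ∅, implied by $u\le v$, such that $b\le u$ implies $\neg\psi(u,a)$.

Take an automorphism $\sigma$ with $\sigma(a)=b$, and put $a_i=\sigma^i(a)$. For $i<j$ we have $a_i\le a_{i+1}\le a_j$. Thus $(a_i,a_j)$ satisfies the partial type $x\le y\wedge\neg\psi(y,x)$. By transitivity, this type has no directed cycle of length $n$. By compactness, some formula it implies has none. That formula witnesses SOP$_n$. ∎

**Lemma 3.2.** Let $I\subseteq S$ be a type-definable subsemigroup. Let $P$ be a definable set containing every element of $I$ that is regular in $S$. Then there is $t$ such that, for all $x_1,\dots,x_t\in I$, some product $x_i\cdots x_j$ with $i\le j$ lies in $P$.

*Proof.* Suppose there are counterexamples of every length. Given finitely many formulas, colour each pair $i<j$ by their truth values at $x_{i+1}\cdots x_j$. By Ramsey's theorem a long counterexample has a monochromatic triangle. Compactness now gives $x,y\in I\setminus P$ with $x\equiv y\equiv xy$.

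Apply Lemma 3.1 to the preorders $a\in bS^1$ and $a\in S^1b$. We obtain $u,v\in S^1$ with $x=xyu$ and $y=vxy$. Hence
$$x=x(vxy)u=xvx=x(vxv)x.$$
So $x$ is regular, contradicting $x\notin P$. ∎

*Proof of Theorem 4.* Fix a neighbourhood $U$ of $S$ on which multiplication is associative. For $a\in S$ put, as in [2],
$$S_a=\{x\in S: xc=cx\text{ for all }c\in U\text{ with }ca=ac\}.$$
This is a commutative subsemigroup containing $a$, type-definable over $a$.

Let $V\subseteq U$ be a neighbourhood of $S_a$. If $x=as\in aS_a$ and $x=xux$ with $u\in S_a$, then $x=(su)(ax)=(ax)(su)$. So Lemma 3.2 applies in $S_a$ to
$$I=aS_a,\qquad P=\{x:\exists v\in V\ \ x=v(ax)=(ax)v\}.$$
Applying it to the sequence $a^2,a^2,\dots$, we find $j\geq1$ and $v\in V$ with
$$a^j=va^{j+1}=a^{j+1}v.\tag{1}$$

In particular, each $a\in S$ satisfies one of the formulas $\exists v_0\in U\,(a^j=v_0a^{j+1})$. A witness for $j$ also works for every larger exponent. By compactness, a single exponent $d$ works for all $a\in S$.

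Fix $a$ and its witness $v_0$ for $d$. For $j\ge d$ and $v\in U$, left multiplication by $v_0$ turns $a^{j+1}=a^{j+2}v$ into $a^j=a^{j+1}v$. Left multiplication by $a$ raises the exponent instead. So (1) shows that $a^d=a^{d+1}v$ has a solution in every neighbourhood of $S_a$, and hence a solution $v\in S_a$.

Then $a^d=a^{2d}v^d$. It follows that $e=a^dv^d$ is idempotent and that $a^d$ is a unit of $eSe$, with inverse $ev^d$. ∎

## 4. Proof of Theorem 5

Call $x$ the *label* of $(e,x,f)$. Let $\mathcal G$ be the groupoid of isomorphisms of $\mathcal K$. It is type-definable, and its vertex groups are the maximal subgroups of $S$. Its isomorphism relation is $\sim$: if $e=xy$ and $f=yx$, then $(e,exf,f)$ and $(f,fye,e)$ are mutually inverse.

Write $e<f$ if $ef=fe=e\ne f$. Write $e\prec f$ if $e\sim e'<f$ for some $e'\in E$.

**Lemma 4.1.**

- (a) There is $m$ such that $E$ contains no sequence
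$$e_0\sim f_0>e_1\sim f_1>\dots>e_m.\tag{2}$$
In particular, $e\prec f$ excludes $e\sim f$.
- (b) If $\beta=(e,z,f)\in\mathcal K\setminus\mathcal G$ and $g\in E\cap S^1zS^1$, then $g\prec e$ or $g\prec f$.

*Proof.* (a) Mutually inverse arrows $(e,x,f)$ and $(f,y,e)$ give a monoid isomorphism $fSf\to eSe$, $z\mapsto xzy$. It sends each idempotent to a $\sim$-equivalent one. So (2) yields a chain $e_0>e'_1>\dots>e'_m$. If such chains were arbitrarily long, the pigeonhole principle and compactness would give $e<f$ with $e\equiv f$. This contradicts Lemma 3.1.

(b) Write $g=szt$. Put $\alpha=(g,gse,e)$ and $\gamma=(f,ftg,g)$, so that $\alpha\beta\gamma$ is the identity of $g$. The label $e'$ of $\beta\gamma\alpha$ is an idempotent of $eSe$ with $e'\sim g$. If $e'\ne e$, then $g\prec e$. If $e'=e$, then $\alpha$ is an isomorphism. Similarly, either $g\prec f$ or $\gamma$ is an isomorphism. If both $\alpha$ and $\gamma$ were isomorphisms, so would be $\beta$. ∎

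If $S$ is enveloped, the Karoubi categories of its envelopes show that $\mathcal K$ is enveloped. This is one direction of Theorem 5.

For the converse, let $\mathcal G\subseteq\mathcal C\subseteq\mathcal K$, where $\mathcal C$ is an enveloped subcategory and $\mathcal C=\mathcal K\cap N$ with $N$ definable. We build a neighbourhood of $S$ that generates a semigroup in boundedly many steps. The word-shortening argument is in the spirit of Simon's factorization forests [9].

### Step 1: a rank on idempotents

By Lemma 2.2(a), $\sim$ is approximable. By compactness, there is a relatively definable equivalence relation $F$ coarser than $\sim$ such that (2) remains impossible with $F$ in place of $\sim$. Again by compactness, there is a neighbourhood $E'$ of $E$ on which $F$ is still an equivalence relation with this property.

Let $\operatorname{rk}(e)$ be the largest $l$ for which $E'$ contains a sequence
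$$e=e_0\,F\,f_0>e_1\,F\,f_1>\dots>e_l.$$
The function $\operatorname{rk}:E\to\{0,\dots,m-1\}$ is relatively definable and $\sim$-invariant. Moreover, $e\prec f$ implies $\operatorname{rk}(e)<\operatorname{rk}(f)$.

For $k<m$, define the following type-definable sets.

- $E_k$ is the set of idempotents of rank $k$.
- $R_k$ is the set of labels of arrows of $\mathcal G$ with both ends in $E_k$.
- $I_k$ is the ideal of $S$, possibly empty, generated by the labels of arrows of $\mathcal K\setminus\mathcal C$ with both ends in $E_k$.

Put also $R_m=I_m=S$. These sets have two properties for every $k\le m$.

**(I)** *Every element of $I_k$ that is regular in $S$ lies in $\bigcup_{j<k}R_j$.*

Indeed, if $x=xvx$ with $v\in S$, then $x$ is the label of the isomorphism $(xv,x,vx)$. This settles $k=m$. If $k<m$ and $x\in I_k$, Lemma 4.1(b) gives $\operatorname{rk}(xv)<k$.

**(II)** *Given neighbourhoods $Q$ of $I_k$ and $V$ of $S^1$, there are neighbourhoods $A\subseteq V$ of $R_k$ and $W\subseteq V$ of $S^1$ with $AWA\subseteq A\cup Q$.*

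For $k=m$ this follows from compactness, so let $k<m$. Given triples $\alpha=(e,a,f)$, $\alpha'=(e',a',f')$ and an element $w$, put $\beta=(f,fwe',e')$. If $\alpha,\alpha'\in\mathcal C$ have their ends in $E_k$ and $w\in S^1$, then
$$a\in V,\qquad \alpha\beta\alpha'=(e,awa',f'),\qquad \beta\notin N\Rightarrow awa'\in Q.\tag{3}$$
By compactness there are an envelope $\mathcal H$ of $\mathcal C$, a neighbourhood $O$ of $E_k$ and a neighbourhood $W\subseteq V$ of $S^1$ such that (3) holds whenever $\alpha,\alpha'\in\mathcal H$ have their ends in $O$ and $w\in W$.

Now keep $\mathcal H$ fixed. For $f,e'\in E_k$ and $w\in S^1$ we have $\beta\in N\Rightarrow\beta\in\mathcal H$. Shrink $O$ and $W$ so that this implication holds for all $f,e'\in O$ and $w\in W$.

Let $A$ be the set of labels of arrows of $\mathcal H$ with both ends in $O$. Then $R_k\subseteq A$, and we may assume $A\subseteq V$ by (3). Take two such arrows $\alpha,\alpha'$ and $w\in W$. If $\beta\in N$, then $\alpha\beta\alpha'\in\mathcal H$, so $awa'\in A$. Otherwise $awa'\in Q$. This proves (II).

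### Step 2: choosing generators

Let $U$ be any neighbourhood of $S^1$ on which multiplication is associative. Put $W_{-1}=U$. For $k=0,\dots,m$ in turn, we choose $t_k$, $Q_k$, $V_k$, $A_k$ and $W_k$, with $A_k$ a neighbourhood of $R_k$.

By (I) and Lemma 3.2 there is $t_k\ge1$ such that, for all $q_1,\dots,q_{t_k}\in I_k$ and $v_1,\dots,v_{t_k}\in S^1$,
$$q_iv_i\cdots q_jv_j\in\bigcup_{l<k}A_l\quad\text{for some }i\le j.\tag{4}$$
Choose neighbourhoods $Q_k$ of $I_k$ and $V_k$ of $S^1$ such that (4) holds for $q_i\in Q_k$ and $v_i\in V_k$. (If $I_k=\emptyset$, take $Q_k=\emptyset$.) Shrink $V_k$ so that products of at most $4t_k+1$ of its elements are independent of bracketing and lie in $W_{k-1}$.

By (II), choose neighbourhoods $A_k\subseteq V_k$ of $R_k$ and $W_k\subseteq V_k$ of $S^1$ with
$$A_kW_kA_k\subseteq A_k\cup Q_k.\tag{5}$$

Finally put $\Sigma=A_0\cup\dots\cup A_m$. Then $S\subseteq\Sigma\subseteq U$, and every $W_k$ is contained in $U$.

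### Step 3: reduced words are short

For a word $w$ over the alphabet $\Sigma$, let $[w]$ be its value, computed from left to right. The empty word has value $1$. A *factor* is a consecutive subword. Associativity on $U$ and induction on the length of $v$ give:

**(†)** If all proper factors of $w$ have values in $U$, then $[uv]=[u][v]$ for every factor $uv$ of $w$.

Call $w$ *reduced* if no factor of length at least two has its value in $\Sigma$. Factors of reduced words are reduced.

**Claim.** For $0\le k\le m+1$, reduced words over $\bigcup_{j\ge k}A_j$ have bounded length, and their values lie in $W_{k-1}$.

We use downward induction on $k$. For $k=m+1$ there is only the empty word. For $k\le m$, write a reduced word over $\bigcup_{j\ge k}A_j$ as
$$w=w_0a_1w_1\cdots a_sw_s,$$
where $a_1,\dots,a_s$ are all its letters in $A_k$. By the induction hypothesis, the $w_i$ have bounded length and $[w_i]\in W_k$.

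First, if $s\le2t_k$, then
$$[w]=[w_0]a_1[w_1]\cdots a_s[w_s]\in W_{k-1}.\tag{6}$$
We prove this by induction on the length of $w$. Each proper factor also has at most $2t_k$ letters in $A_k$, so its value lies in $W_{k-1}\subseteq U$. Thus (†) gives the equality in (6). The product has at most $4t_k+1$ terms, all in $V_k$, so it lies in $W_{k-1}$.

It remains to exclude $s\ge2t_k$. Passing to a prefix, suppose $s=2t_k$. For $1\le i\le t_k$ put
$$q_i=a_{2i-1}[w_{2i-1}]a_{2i},\qquad v_i=[w_{2i}].$$
By (†), $q_i$ is the value of a factor of length at least two. Hence $q_i\notin A_k$, and (5) gives $q_i\in Q_k$. By (4), some $q_iv_i\cdots q_jv_j$ lies in $\Sigma$. This too is the value of a factor of length at least two, a contradiction. The claim follows.

### Step 4: the envelope

Let $Y$ be the set of values of reduced words. By the claim with $k=0$, the set $Y$ is definable and $S^1\subseteq Y\subseteq U$.

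We show that $\Sigma Y\subseteq Y$. Let $a\in\Sigma$ and let $w$ be reduced. Write $w=uv$, where $u$ is the longest prefix such that $b=a[u]\in\Sigma$. Such a prefix exists, since the empty one qualifies. For every prefix $v'$ of $v$, associativity on $U$ gives
$$[bv']=b[v']=a[uv'].$$
For nonempty $v'$, this value is outside $\Sigma$ by the choice of $u$. So the word $bv$ is reduced, and its value is $a[w]$.

For a reduced word $ua$ with last letter $a$, and $y\in Y$, we have $[ua]y=[u](ay)$. Induction on length now gives $YY\subseteq Y$. Thus $Y$ is an envelope of $S^1$ inside $U$, and Theorem 5 is proved. ∎

## 5. Proof of Theorem 1

If $S$ is enveloped, then so is $\mathcal K$, and $\sim$ is approximable by Lemma 2.2(a). For the other assertions we use two known facts about stable and supersimple theories.

**(F1)** Type-definable groups are intersections of definable groups [3, 11].

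**(F2)** A type-definable equivalence relation on the realizations of a complete type, both over the same parameters, is approximable [7, 1].

Fix a ∅-definable neighbourhood $U_0$ of $S$ on which multiplication is associative. Call $(e,x,f)\in\mathcal K$ *weakly invertible* if $xy=e$ and $yx=f$ for some $y\in U_0$. This is a relatively definable condition, satisfied by all isomorphisms.

**Lemma 5.1.** A weakly invertible arrow $(e,x,f)$ is an isomorphism if $x$ is regular or if $e\sim f$.

*Proof.* Let $y$ witness weak invertibility. If $x=xvx$ with $v\in S$, then $e=xy=xve$ and $f=yx=fvx$. So $(f,fve,e)$ is an inverse.

If $e\sim f$, take an isomorphism $(f,z,e)$ and put $c=xz$. Suppose $cs=cs'$ with $s,s'\in eSe$. Left multiplication by $y$ gives $zs=zs'$, whence $s=s'$. So $c$ is left cancellable in $eSe$.

By Theorem 4, $c^d$ lies in a subgroup. Its identity $g$ belongs to $eSe$, and $c^dg=c^de$, so $g=e$. Therefore $c$ is a unit of $eSe$, and $(e,x,f)$ is an isomorphism. ∎

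*Proof of (a) and (b).* In both cases, Lemma 5.1 shows that $\mathcal G$ is relatively definable in $\mathcal K$. It is enveloped by (F1) and Lemma 2.2(b). Apply Theorem 5. ∎

The same proof gives (a) and (b) in any NSOP$_n$ theory, provided the maximal subgroups of $S$ are enveloped.

For (c) we need a gluing lemma. Write $\mathcal C_O$ for the full subcategory on a set $O$ of objects. For a set $Z$ of arrows, write $Z|O$ for the set of those with left end in $O$. We identify a complete type with its set of realizations.

**Lemma 5.2.** Let $\mathcal C$ be a ∅-type-definable subcategory of a definable category. Suppose its objects realize only countably many types over ∅, and $\mathcal C_p$ is enveloped for each such type $p$. Then $\mathcal C$ is enveloped.

*Proof.* All sets of arrows below lie in the ambient definable category. We prove the following for every relatively ∅-definable set $O$ of objects of $\mathcal C$.

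> If $Z=Z|O$ is type-definable, $\mathcal C_OZ\subseteq Z$, and $U$ is a neighbourhood of $Z$, then there is a definable $Y$ with $Z\subseteq Y|O\subseteq U$ and $\mathcal C_OY\subseteq Y$.

This suffices: take $O$ to be all objects and $Z=\mathcal C$, and apply Lemma 2.1 to $Y\cap U$.

The space of types in $O$ over ∅ is countable and compact. We use induction on its Cantor–Bendixson rank and degree, the empty case being trivial. Choose a type $p$ in $O$ of maximal rank.

Put $Y_1=\mathcal C'Z'$, where $\mathcal C'$ is a sufficiently small envelope of $\mathcal C_p$ and $Z'$ is a sufficiently small neighbourhood of $Z|p$. Then
$$Z|p\subseteq Y_1,\qquad \mathcal C_pY_1\subseteq Y_1,\qquad \mathcal C_OY_1\subseteq U.$$
By compactness, the first two inclusions still hold with $p$ replaced by a relatively ∅-definable set $O_1$, where $p\subseteq O_1\subseteq O$. Put
$$O_2=O\setminus O_1,\qquad Z^+=Z\cup\mathcal C_O(Y_1|O_1).$$
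The set $Z^+$ is type-definable, $\mathcal C_O$-invariant and contained in $U$. Also $Z^+|O_1=Y_1|O_1$. By compactness, $Z^+|O_2$ has a neighbourhood $U_2\subseteq U$ with $(\mathcal C_OU_2)|O_1\subseteq Y_1$.

The induction hypothesis for $O_2$, $Z^+|O_2$ and $U_2$ gives a set $Y_2$. Choose a definable $Y$ with
$$Y|O=(Y_1|O_1)\cup(Y_2|O_2).$$
Then $Z\subseteq Y|O\subseteq U$. Arrows of $\mathcal C_{O_1}$ and $\mathcal C_{O_2}$ preserve $Y$. An arrow with right end in $O_1$ and left end in $O_2$ sends $Y_1$ into $Z^+|O_2\subseteq Y_2$. An arrow in the opposite direction sends $Y_2|O_2\subseteq U_2$ into $Y_1$. ∎

*Proof of (c).* Regard $\sim$ as a subgroupoid of the definable groupoid of all pairs in the sort of $E$. Its restriction to each complete type is enveloped, by (F2) and compactness. By Lemma 5.2 it is enveloped, so $\sim$ is approximable. By (F1) and Lemma 2.2(b), $\mathcal G$ is enveloped.

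Take a ∅-definable envelope $\mathcal H$ of $\mathcal G$ whose labels lie in $U_0$, and discard its non-invertible arrows. Then $\mathcal C=\mathcal H\cap\mathcal K$ is a relatively definable subcategory of $\mathcal K$ containing $\mathcal G$. All its arrows are weakly invertible.

Suppose the two ends of $\alpha\in\mathcal C$ have the same type. Apply Lemma 3.1 to the preorder given by the existence of an arrow of $\mathcal C$. It yields $\beta\in\mathcal C$ in the opposite direction. By Lemma 5.1, $\alpha\beta$ and $\beta\alpha$ are isomorphisms, so $\alpha$ is one too.

Thus $\mathcal C_p=\mathcal G_p$ for every type $p$ of an idempotent. This category is enveloped: restrict the envelopes of $\mathcal G$ to neighbourhoods of $p$. By Lemma 5.2, $\mathcal C$ is enveloped, and Theorem 5 applies. ∎

## 6. Proof of Theorem 2

### The positive statements

Consider the condition
$$e\sim f\quad\Longrightarrow\quad e\in S^1efS^1.\tag{7}$$
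We first show that (7) makes $\sim$ relatively definable, so that Theorem 1(a) applies.

If $e\sim f$, then (7) and Lemma 4.1 show that $(e,ef,f)$ and $(f,fe,e)$ are isomorphisms. Hence so are their composites $(e,efe,e)$ and $(f,fef,f)$. Conversely, if both composites are isomorphisms, then $e\sim f$. By Lemma 5.1 they are isomorphisms exactly when they are weakly invertible, which is a relatively definable condition.

Now suppose (7) fails for $e\sim f$. Take mutually inverse arrows $(e,x,f)$ and $(f,y,e)$. Since $y^2=y(ef)y$, the ideal $J=S^1y^2S^1$ omits $e$. It therefore omits $x$, $y$ and $f$ as well. In particular $y$ lies in no subgroup, so $S$ is not completely regular.

In $S\times S$, put $a=(x,y)$ and $b=(y,x)$. Then $aba=a$ and $bab=b$. Every element of the ideal of $\langle a,b\rangle$ generated by $a^2$ and $b^2$ has a coordinate in $J$, so this ideal omits $a$. The Rees quotient by this ideal is thus a nontrivial image of
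$$B_2=\langle a,b\mid aba=a,\ bab=b,\ a^2=b^2=0\rangle.$$
Since $B_2$ is congruence-free, the quotient is $B_2$. So every variety containing $S$ contains $B_2$. This proves the first assertion of Theorem 2.

Commutative semigroups form a variety omitting $B_2$, and Clifford semigroups (regular semigroups with central idempotents) are completely regular. Sufficiently small envelopes inherit commutativity, or centrality of idempotents, by compactness. If idempotents are central in an envelope, its regular elements form a definable Clifford subsemigroup. Indeed, $xx'x=x$ and $yy'y=y$ then imply $(xy)(y'x')(xy)=xy$. This proves the second assertion.

### The converse

For a set $X$, let $B_X=X^2\cup\{0\}$, where $(i,j)(j,k)=(i,k)$ and all other products are $0$. It lies in the variety generated by $B_2=B_{\{0,1\}}$. To see this, work in the direct power $B_2^{\mathcal P(X)}$ and take the tuples
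$$\big((\chi_Y(i),\chi_Y(j))\big)_{Y\subseteq X}\qquad(i,j\in X),$$
together with the ideal of all tuples having a zero coordinate. They form a subsemigroup whose Rees quotient by that ideal is $B_X$.

Let $X$ be the monster model of the superstable theory of countably many independent unary predicates. Let $\tau:X\to2^\omega$ record their truth values. Let $\Gamma_0$ consist of the diagonal of $2^\omega$ and the pairs $(w01^\infty,w10^\infty)$ for finite words $w$. This is Stralka's closed partial order [10]. Its symmetric closure $\Gamma_1$ is a closed equivalence relation. Put
$$S_i=\{(a,b):(\tau a,\tau b)\in\Gamma_i\}\cup\{0\}\subseteq B_X\qquad(i=0,1).$$
Both are type-definable semigroups, and $S_1$ is a version of the example in [2].

By compactness, any envelope of $S_0$ contains, for some $k$, all $(a,b)$ such that $\tau a{\restriction}k$ and $\tau b{\restriction}k$ are equal or lexicographically consecutive. Taking products, it contains all $(a,b)$ with $\tau a=0^\infty$ and $\tau b=1^\infty$. These pairs are not in $S_1$. So neither $S_0$ nor $S_1$ is enveloped, which completes the proof. ∎

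In $S_0$ we have $(a,a)\sim(b,b)$ if and only if $\tau a=\tau b$, so $\sim$ is approximable. Regularity therefore cannot be dropped from Theorem 1(b).

## 7. Proof of Theorem 3

Let $T$ be stable.

### From envelopes to an inverse limit

Suppose $S$ is enveloped. We adapt the finite-consistency argument of [2]. Fix a ∅-definable envelope $H$. To each formula $\theta(x,z)$ associate the formula $\theta(uxv,z)$, with variable $x\in H$ and parameters $(u,v,z)$, where $u,v\in H^1$.

Let $\Delta$ be a finite set of these formulas, and write $\Delta(x,b)$ for its instances. For $a\in H$, both $\Delta(ax,b)$ and $\Delta(xa,b)$ are again instances. Write the former as $\Delta(x,b^a)$.

By stability there is $N$ such that, along any indiscernible sequence $(a_i)_{i<\omega}$ in $H$, each instance of $\Delta$ has constant truth value with at most $N$ exceptions. Every $p\in\widehat S$ is the average type of such a sequence in $S$. Then $\Delta(x,b)\in p$ if and only if $\Delta(a_i,b)$ holds for a majority of $i\le2N$.

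So the sets $\{b:\Delta(x,b)\in p\}$ belong to a uniformly definable family $(D_c)_{c\in C_\Delta}$. We take $c$ to be a tuple of canonical parameters, one for each formula in $\Delta$. Let $c_p$ be the code of $p$, and put $\widehat S_\Delta=\{c_p:p\in\widehat S\}$.

For a ∅-definable envelope $H'\subseteq H$ and $k\ge1$, define
$$Z(H',k)=\Big\{c\in C_\Delta:\ \forall b_1,\dots,b_k\ \exists x\in H'\ \bigwedge_{j\le k}\big(\Delta(x,b_j)\leftrightarrow b_j\in D_c\big)\Big\}.$$
These definable sets are downward directed, with intersection $\widehat S_\Delta$.

If $p$ is the average of $(a_i)$, then $\Delta(x,b)\in p*q$ if and only if $b^{a_i}\in D_{c_q}$ for a majority of $i\le2N$. Thus $c_{p*q}$ depends on $q$ only through $c_q$. Symmetrically, it depends on $p$ only through $c_p$. So $*$ descends to $\widehat S_\Delta$, and the majority description makes its graph type-definable. Extend it definably to $C_\Delta$, coordinate by coordinate.

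By compactness, for all sufficiently small $Z=Z(H',k)$ with $k\ge2N+2$,
$$b\in D_{c_p*c}\iff b^{a_i}\in D_c\text{ for a majority of }i\le2N.\tag{8}$$
Here $c\in Z$ and $b$ are arbitrary, and $p$ is the average of any indiscernible sequence $(a_i)$ in $S$.

We claim that $c_p*c\in Z$. For each $b$, the truth value of $b^{a_i}\in D_c$ is constant with at most $N$ exceptions. Otherwise, since $k\ge2N+2$, some $x\in H'$ would make $\Delta(a_ix,b)$ true $N+1$ times and false $N+1$ times, contrary to the choice of $N$.

Given $b_1,\dots,b_k$, we can therefore use (8) to choose one index $i$ such that
$$b_j\in D_{c_p*c}\iff b_j^{a_i}\in D_c\qquad(j\le k).$$
Let $x\in H'$ witness $c\in Z$ for the parameters $b_j^{a_i}$. Then $a_ix\in H'$ witnesses $c_p*c\in Z$ for the $b_j$. This proves the claim.

Lemma 2.1, applied with $Y=Z\cup\{1\}$, shows that $\widehat S_\Delta$ is enveloped. Consider all pairs $(\Delta,L)$, where $L$ is a ∅-definable envelope of $\widehat S_\Delta$. Put $(\Delta,L)\le(\Delta',L')$ when $\Delta\subseteq\Delta'$ and the coordinate projection sends $L'$ into $L$. This is a directed system of definable semigroups and homomorphisms, with inverse limit $\widehat S$.

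### From an inverse limit to envelopes

Suppose $\widehat S=\varprojlim L_i$ pro-definably, where the $L_i$ are definable semigroups. Write $p_i$ for the image of $p$ in $L_i$.

A type is realized exactly when its definition for $x=y$ is nonempty, and that definition then determines the realization. Hence there are an index $i$, a definable $X\subseteq L_i$ and a definable map $g$ on $X$ such that $p$ is realized if and only if $p_i\in X$, in which case $g(p_i)$ realizes $p$.

Let $U$ be a neighbourhood of $S$. For all $x,y\in X$ in the image of $\widehat S$, we have
$$xy\in X,\qquad g(xy)=g(x)g(y),\qquad g(x)\in U.$$
The image of $\widehat S$ in $L_i$ is the directed intersection of the images $L_{ji}$ of the $L_j$, for $j\ge i$. By compactness, the displayed statements hold for all $x,y\in X\cap L_{ji}$, for some $j$. Then $g(X\cap L_{ji})$ is an envelope of $S$ inside $U$. ∎
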